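\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Divide}{\textsc{Divide}}
\newcommand{\Correct}{\textsc{Correct}}
\newcommand{\Probe}{\textsc{Probe}}

\title{Sampling One Edge or Many, Optimally and Without Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random edge samples are a basic tool in sublinear-time graph algorithms. Eden, Narayanan and T\v{e}tek [SOSA 2023] showed how to obtain one exactly uniform edge with $O(n/\sqrt m)$ expected degree and neighbor queries, given a constant-factor approximation of the number of edges $m$. They asked whether this advice can be avoided. We show that it can, with the same complexity.

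We then determine the cost of $k$ independent uniform edges. If their joint distribution may have total variation error $\delta\in[0,1/10]$, the expected query complexity is
\[
\Theta\left(\min\left\{n,\ \frac{kn}{\sqrt m},\ n\sqrt{\frac{k\log(k/\delta)}{m}}+n^{1/3}k^{2/3}\right\}+\min\{k,m\}\right).
\]
The algorithm knows nothing about $m$, while the lower bound holds even if $m$ is known up to a constant factor. The previous upper and lower bounds for this task were polynomially far apart.
\end{abstract}

\section{Introduction}

Many sublinear-time graph algorithms are designed around random edge samples, although an adjacency list gives direct access only to vertices. To run such an algorithm on an adjacency list, one has to produce the samples from vertex accesses. This paper determines the cost of doing so, for any number of samples and any accuracy.

\paragraph{The task and query access.}
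The input is a graph with $n$ vertices and $m\ge1$ edges, accessed by degree and neighbor queries. The algorithm knows $n$. We write
\[
\sigma=n/\sqrt m .
\]
A \emph{$(k,\delta)$-sampler} is an algorithm whose output is within total variation distance $\delta$ of a sequence of $k$ independent uniform edges. The case $\delta=0$ is exact sampling.

\paragraph{Our results and earlier bounds.}
One edge requires $\Omega(\sigma)$ queries~\cite{ER}. Eden, Narayanan and T\v{e}tek~\cite{ENT} matched this bound with an exact sampler that is given a constant-factor approximation of $m$, and left open whether the approximation is needed. The earlier exact sampler of T\v{e}tek~\cite{Tet} has complexity $O(\sigma\log n)$. Theorem~\ref{thm:one} answers the question: an exactly uniform edge can be sampled with $O(\sigma)$ expected queries and no information about $m$.

For $k$ edges, T\v{e}tek and Thorup~\cite{TT} proved a lower bound of $\Omega(\sqrt k\,\sigma)$ in the sublinear regime, and an upper bound of $\tilde O(\sqrt{kn}+k)$ for $m=\Omega(n)$. Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the complexity of $(k,\delta)$-sampling is $\Theta(\Phi+\min\{k,m\})$, where
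\begin{equation}\label{eq:phi}
\Phi=\min\left\{n,\ k\sigma,\ \sigma\sqrt{k\ln(k/\delta)}+n^{1/3}k^{2/3}\right\}
\end{equation}
and $\ln(k/0)=\infty$. For example, take $m=n^{3/2}$, $k=n^{1/2}$ and $\delta=1/10$. The earlier bounds were $\Omega(n^{1/2})$ and $O(n^{3/4})$, and the answer is $\Theta(n^{2/3})$. For $\delta=0$ and $k\le n$, the answer is $\Theta(\min\{n,k\sigma\})$. Thus an exact sampler can do no better than to repeat the single-edge algorithm or to read all the degrees.

\paragraph{Using the samplers as subroutines.}
If an algorithm makes $k$ random edge queries, answering them with a $(k,\delta)$-sampler changes its success probability by at most $\delta$. This black-box use needs a guarantee on the \emph{joint} distribution of the samples. The sampler of Eden, Mossel and Rubinfeld~\cite{EMR} has a different guarantee. It spends $\sqrt k\,\sigma\cdot\mathrm{poly}(\log n,1/\varepsilon)+O(k)$ queries and makes each sample pointwise $\varepsilon$-close to uniform. For constant $\varepsilon$ the bias may be visible in $k$ samples, so there is no conflict with our lower bound.

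\subsection{Technical overview}

\subsubsection{The algorithm of Eden, Narayanan and T\v{e}tek}
Following~\cite{ER}, this algorithm fixes a degree threshold $\theta=\Theta(\sqrt m)$. Edges leaving vertices of degree at most $\theta$ are easy to sample uniformly. Crossing such an edge reaches a high-degree vertex $v$ with probability proportional to $d(v)p(v)$, where $p(v)$ is the fraction of low-degree neighbors of $v$. A random neighbor gives a $\Bern(p(v))$ trial, and a Bernoulli factory~\cite{NP} turns such trials into an acceptance probability proportional to $1/p(v)$. The factory needs a known lower bound on $p(v)$, which holds only if $\theta$ is large enough. An estimate of $m$ does not provide this with certainty, since it may have missed a dense subgraph.

\subsubsection{Removing the advice}
We keep this correction step, but let the threshold be random and treat its randomness as part of the bias. The algorithm tries the thresholds $n,n/2,n/3,\ldots$ on fresh random vertices until one is accepted. The resulting bias is an \emph{average} over thresholds. A constant fraction of this average comes from thresholds of order at least $\sqrt m$, so the bias is bounded below by an absolute constant on every graph. To flip a coin with exactly this bias, we cut the sequence of thresholds off at a guessed position. A poor guess increases the cost, but the output is uniform for every guess.

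\subsubsection{Sampling many edges}
Suppose we can afford $x$ queries per sample, and ignore logarithms. Vertices of degree at most $xm/n$ can then be handled directly. As in~\cite{EMR,TT}, we reach the others through a uniform sample of vertices, here of density about $1/x^2$. Correcting the bias of so sparse a set would cost $x^2$ queries per sample. We therefore use it only to build a second set, which contains almost every high-degree vertex with probability $\Omega(1/x)$. The correction now costs $O(x)$ per sample. Balancing $n/x^2$ against $kx$ gives $n^{1/3}k^{2/3}$.

\subsubsection{The lower bounds}
Both main constructions start from disjoint cliques. In the first we add one more clique, which the sampler must miss only rarely. This gives the dependence on $\log(k/\delta)$. In the second we enlarge one clique slightly and delete a random regular graph from it, so that the degrees stay the same. The change is visible in $k$ random edges. Local queries reveal it only through the frequency of hits and of collisions.

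\subsection{Related work}
Random edge queries are used for counting subgraphs in~\cite{ABG,AKK}. Eden, Ron and Rosenbaum~\cite{ERR} sample edges faster when a bound on the arboricity is given. Adar and Levi~\cite{AL} study almost uniform sampling with independent set queries, and cancel biases with an approximate analogue of our Lemma~\ref{lem:divide}. With hash-ordered neighbor access, T\v{e}tek and Thorup~\cite{TT} sample $k$ edges with $\tilde O(\sqrt k\,\sigma+k)$ queries. Our lower bound shows that their model is polynomially stronger than adjacency lists for this task.

The tradeoff between hits and collisions in our second lower bound is the one behind the $n^{1/3}/\varepsilon^{4/3}$ bound of Beretta and T\v{e}tek~\cite{BT} for sum estimation. Our Bernoulli factory adapts the random walk with thinning and the two-coin race of Huber~\cite{Hub1,Hub2}.

\section{Preliminaries}

\paragraph{The query model.}
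Graphs are simple, with vertex set $[n]$ and arbitrarily ordered adjacency lists. There are two queries:
\begin{itemize}
\item a \textbf{degree query} on $v$ returns $d(v)$;
\item a \textbf{neighbor query} on $(v,j)$, with $j\in[d(v)]$, returns the $j$-th neighbor of $v$.
\end{itemize}
The cost of an algorithm is its expected number of queries. Always $\sigma>1$ and $0\le\delta\le1/10$. A sampler may output ``fail'', which counts toward its error.

To sample a uniform edge, it suffices to sample a vertex with probability proportional to its degree and take a random incident edge. The \emph{table algorithm} does this after reading all degrees. By storing the answers to its queries, it produces $k$ exact samples at cost at most $n+\min\{k,2m\}$.

\paragraph{Probabilistic facts.}
If $X$ is Poisson or a sum of independent $[0,1]$-valued variables, then $\Prb(X\le\E X/2)\le e^{-\E X/8}$ (the Chernoff bound). The variables $\Poi(\mu)$ and $\Poi(\mu')$ can be coupled to differ with probability at most $|\mu-\mu'|$. For distributions $P,P'$ we have
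\[
2\,d_{TV}(P,P')^2\le \mathrm{KL}(P\|P')\le\chi^2(P\|P')=\sum_z \frac{(P(z)-P'(z))^2}{P'(z)}.
\]
We use Wald's identity without comment when adding up the costs of independent repetitions.

\section{Sampling one edge}

We begin with the Bernoulli factory. We give a proof because Section~\ref{sec:many} needs a cost bound that holds even when the promise on $p$ fails.

\begin{lemma}\label{lem:divide}
For $a\in(0,1/2]$ there is a procedure $\Divide(a)$ that is given independent $\Bern(p)$ trials and returns a bit. For every $p\in[0,1]$, it uses $O(1/(a+p))$ trials in expectation. If $p\ge2a$, it returns $1$ with probability exactly $a/p$.
\end{lemma}

\begin{proof}
Put $a_j=2aj/(j+1)$ and $K_j=j(j+2)$. Then $a=a_1\le a_j<2a$ and $a_{j+1}=(1+1/K_j)a_j$. The procedure keeps a position $i$ and a stage $j$, both initially $1$.

To make a move, it repeatedly performs a $\Bern(a_j)$ trial or a $\Bern(p)$ trial, chosen by a fair coin, until some trial succeeds. It decreases $i$ by one if the success was of the first kind, and increases $i$ by one otherwise. So the move is downward with probability $a_j/(a_j+p)$, and uses at most $2/(a+p)$ trials in expectation. When $i=0$, the procedure returns $1$. When $i=K_j$, it passes to stage $j+1$ with probability $(1+1/K_j)^{-K_j}\le1/2$, and otherwise returns $0$.

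If upward moves are at least as likely as downward ones in stage $j$, each move increases $i^2$ by at least $1$ in expectation. Otherwise the same holds for $(K_j-i)^2$. Hence the stage has at most $K_j^2$ moves in expectation. The expected total number of moves is at most $\sum_j2^{1-j}K_j^2=O(1)$.

Now let $p\ge2a$. Consider the quantity $(a_j/p)^i$, replaced by the output once the procedure stops. It lies in $[0,1]$, and its expectation is preserved by moves and by changes of stage. The expected output is therefore its initial value $a/p$.
\end{proof}

Both of our samplers use the following form of the correction step of~\cite{ENT}. A \emph{lazy step} from a non-isolated vertex stays there with probability $1/2$, and otherwise goes to a uniform neighbor. For $g:[n]\to[0,1]$ and non-isolated $v$, let
\[
\bar g(v)=\frac{g(v)}2+\frac1{2d(v)}\sum_{u\sim v}g(u).
\]
A lazy step from $v$ to a vertex $z$, followed by a $\Bern(g(z))$ trial, is a $\Bern(\bar g(v))$ trial.

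\begin{algo}[$\Correct(u)$, with parameters $g$ and $a$]
Take a lazy step from $u$ to a vertex $v$. Run $\Divide(a)$ on $\Bern(\bar g(v))$ trials. Return $v$ if the result is $1$, and return $\bot$ otherwise.
\end{algo}

\begin{lemma}\label{lem:correct}
Suppose that a $\Bern(g(z))$ trial costs at most $\gamma$ for every $z$, where $\gamma\ge1$. For non-isolated $v$, the sum
\[
\sum_u d(u)g(u)\,\Prb(\Correct(u)=v)
\]
equals $a\,d(v)$ if $\bar g(v)\ge2a$, and is at most $2a\,d(v)$ otherwise. Moreover,
\[
\sum_u d(u)g(u)\cdot(\text{cost of }\Correct(u))=O(\gamma m).
\]
\end{lemma}

\begin{proof}
We have $\sum_u d(u)g(u)\,\Prb(\text{a lazy step from $u$ ends at $v$})=d(v)\bar g(v)$. The first claim follows from Lemma~\ref{lem:divide}, bounding the acceptance probability by $1$ when $\bar g(v)<2a$. Given $v$, the cost is $O(\gamma/(a+\bar g(v)))$. Multiplying by $d(v)\bar g(v)$ and summing over $v$ gives the second claim.
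\end{proof}

The next procedure supplies the starting vertex, and also tells us the scale of $\sigma$.

\begin{algo}[$\Probe(t_0)$]
For $t=1,\ldots,t_0$, choose a uniform vertex $u$, and with probability $\min\{1,t\,d(u)/n\}$ stop and return $u$. If no step stops, return $\bot$.
\end{algo}

Let $T$ be the step at which $\Probe(\infty)$ stops, and let $S_t=\Prb(T\ge t)$.

\begin{lemma}\label{lem:T}
For every $y>0$ we have $\Prb(T\le y)\le2y^2/\sigma^2$. Also
\[
\E[1/T]\le3/\sigma,\qquad \E T\le2\sigma,\qquad \E T^2\le5\sigma^2,\qquad \E T^3\le16\sigma^3 .
\]
\end{lemma}

\begin{proof}
Step $t$, if reached, stops with probability at most $2mt/n^2=2t/\sigma^2$. Summing over $t\le y$ gives the first claim. It follows that $\E[1/T]=\int_0^\infty\Prb(T\le y)y^{-2}\,dy\le2/\sigma+1/\sigma$.

Next, $\sum_u\min\{d(u),\sqrt m\}\ge m$. To see this, let $h$ be the number of vertices of degree above $\sqrt m$. The inequality is clear if $h\ge\sqrt m$. Otherwise at most $h^2/2$ edges join two such vertices, so the sum is at least $h\sqrt m+m-h^2/2\ge m$.

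Consequently, every step $t\ge\sigma$ stops with probability at least $\frac1n\sum_u\min\{1,d(u)/\sqrt m\}\ge1/\sigma$. So $T$ is stochastically dominated by $\sigma+X$, where $X$ is geometric with mean $\sigma$. The remaining bounds follow from $\E X^2\le2\sigma^2$ and $\E X^3\le6\sigma^3$.
\end{proof}

For an integer $t_0\ge1$, define
\begin{equation}\label{eq:g}
Z=\sum_{t=1}^{t_0}tS_t,\qquad \rho(t)=\frac{tS_t}{Z}\quad(t\in[t_0]),\qquad
g(u)=\E_{t\sim\rho}\min\left\{1,\frac{n}{t\,d(u)}\right\},
\end{equation}
with $g(u)=1$ for isolated $u$. The algorithm never computes these quantities.

\begin{lemma}\label{lem:bias}
Fix any $t_0\ge1$ and put $\mu=\min\{t_0,\sigma\}$. Then $Z\ge\mu^2/16$, and the following hold.
\begin{enumerate}
\item[(a)] $\Probe(t_0)$ costs $O(\mu)$ and returns each $u$ with probability $Z\,d(u)g(u)/n^2$.
\item[(b)] Given only $t_0$ and $u$, a $\Bern(g(u))$ trial can be performed at cost $O(t_0^2/\mu)$.
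\item[(c)] Every non-isolated vertex $v$ has $\bar g(v)\ge1/2052$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:T} gives $S_t\ge1/2$ for $t\le\lceil\sigma/2\rceil$. Hence $Z\ge\frac14\min\{t_0,\lceil\sigma/2\rceil\}^2\ge\mu^2/16$.

(a) The cost is $\E\min\{T,t_0\}\le2\mu$. The probability of returning $u$ is
\[
\sum_{t\le t_0}\frac{S_t}{n}\min\left\{1,\frac{t\,d(u)}n\right\}=\frac{Z\,d(u)g(u)}{n^2}.
\]

(b) Choose $t\in[t_0]$ uniformly. Accept it if a $\Bern(t/t_0)$ trial succeeds and a fresh run of $\Probe(t-1)$ returns $\bot$. Repeat until some $t$ is accepted. One attempt yields $t$ with probability $tS_t/t_0^2$, so the accepted value has distribution $\rho$. There are $t_0^2/Z=O(t_0^2/\mu^2)$ attempts in expectation, each of cost $O(\mu)$. Finish with a trial of success probability $\min\{1,n/(t\,d(u))\}$.

(c) The distribution $\rho$ for a finite $t_0$ is the one for $t_0=\infty$ conditioned on $t\le t_0$. This conditioning cannot increase the mean, so
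\[
\E_\rho t\le\frac{\sum_{t\ge1}t^2S_t}{\sum_{t\ge1}tS_t}\le\frac{\E T^3}{\sigma^2/16}\le256\sigma .
\]
By $\min\{1,1/z\}\ge1/(1+z)$ and Jensen's inequality, $g(u)\ge1/(1+256\,d(u)/\sqrt m)$. In particular $g(u)\ge1/513$ whenever $d(u)\le2\sqrt m$. This settles the case $d(v)\le2\sqrt m$.

Fewer than $\sqrt m$ vertices have degree above $2\sqrt m$. So if $d(v)>2\sqrt m$, at least half of the neighbors $u$ of $v$ have $g(u)\ge1/513$, and $\bar g(v)\ge1/(4\cdot513)$.
\end{proof}

\begin{algo}[Sample an exactly uniform edge]\label{alg:one}\leavevmode
\begin{enumerate}
\item Run $\Probe(\infty)$ and let $t_0$ be the step at which it stops. Let $g$ be as in~\eqref{eq:g}, and let $a=1/5000$.
\item Repeat the following. Run $\Probe(t_0)$. If it returns a vertex $u$, run $\Correct(u)$, using the trials of Lemma~\ref{lem:bias}(b). If this returns a vertex $v$, output a uniform edge incident to $v$ and stop.
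\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:one}
On every graph with $m\ge1$ edges, Algorithm~\ref{alg:one} outputs an exactly uniform edge using $O(n/\sqrt m)$ expected queries. Its only input besides the oracles is $n$.
\end{theorem}

\begin{proof}
Condition on $t_0$. By Lemma~\ref{lem:bias}(c), $\bar g(v)\ge2a$ for every non-isolated $v$. By Lemmas~\ref{lem:correct} and~\ref{lem:bias}(a), one iteration selects $v$ with probability exactly $aZ\,d(v)/n^2$. The output is therefore uniform, whatever the value of $t_0$.

An iteration succeeds with probability $2aZ/\sigma^2$. By the same two lemmas, it costs $O(\mu+\gamma Z/\sigma^2)$ with $\gamma=O(t_0^2/\mu)$. So the loop costs
\[
O\left(\frac{\mu\sigma^2}{Z}+\gamma\right)=O\left(\frac{\sigma^2+t_0^2}{\mu}\right)
=O\left(\frac{\sigma^2}{t_0}+\sigma+t_0+\frac{t_0^2}{\sigma}\right).
\]
Since $t_0$ is distributed as $T$, Lemma~\ref{lem:T} shows that this has expectation $O(\sigma)$. The first step also costs $O(\sigma)$.
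\end{proof}

\section{Sampling many edges}\label{sec:many}

Let $L=\ln(k/\delta)$. We first treat the case $L\le k\le n$. Note that then $e^{-L}=\delta/k\le1/10$ and $k\ge3$.

\begin{algo}[Sample $k$ edges]\label{alg:many}\leavevmode
\begin{enumerate}
\item Let $y$ be the median of $J$ independent copies of $T$, where $J$ is the least odd integer with $J\ge6L$. Set
\[
x=\left(\frac nk\right)^{1/3}+y\sqrt{\frac Lk},\qquad \tau=\frac{xn}{y^2},\qquad
\alpha=\frac{200L}{\tau},\qquad \beta=\max\left\{\alpha,\frac1x\right\},\qquad \lambda=\frac{64ky^2}{n^2}.
\]
If $\alpha>1$, run the table algorithm and stop. Otherwise call a vertex \emph{light} if its degree is at most $\tau$, and \emph{heavy} if not.
\item Put each vertex into a set $A$ independently with probability $\alpha$.
\item For each $u\in A$ and $j\in[d(u)]$, independently with probability $\beta/(100L)$, query the $j$-th neighbor of $u$ and put it into a set $B$ if it is heavy.
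\item Let $g$ equal $\beta$ on light vertices, $1$ on $B$, and $0$ elsewhere. Let $a=\beta/32$. Independently for each $u$, call $\Correct(u)$ a $\Poi(\lambda\,d(u)g(u)/a)$ number of times. List the returned vertices with multiplicity.
\item If the list has fewer than $k$ entries, fail. Otherwise shuffle it, and output a uniform incident edge for each of the first $k$ entries.
\end{enumerate}
\end{algo}

To implement step~4 for light vertices, draw $\Poi(32\lambda n\tau)$ uniform vertices and keep each light draw $u$ with probability $d(u)/\tau$. The degrees in $B$ are already known. A $\Bern(g(u))$ trial costs at most one query.

Call a non-isolated vertex $v$ \emph{bad} if $\bar g(v)<2a$.

\begin{lemma}\label{lem:good}
Condition on any $y$ for which $\alpha\le1$. Then each vertex is bad with probability at most $2e^{-6L}$.
\end{lemma}

\begin{proof}
A light vertex has $\bar g(v)\ge\beta/2$ and is never bad. Call a heavy vertex \emph{covered} if it has at least $100L$ neighbors in $A$. The expected number of such neighbors exceeds $\alpha\tau=200L$, so a heavy vertex is uncovered with probability at most $e^{-25L}$.

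Given $A$, heavy vertices enter $B$ independently, because they depend on disjoint sets of pairs $(u,j)$. A covered vertex enters $B$ with probability at least $1-e^{-\beta}\ge\beta/2$, where we use $\beta\le1$.

Fix a heavy $v$. By Markov's inequality, with probability at least $1-2e^{-25L}$, at least half of its neighbors are light or covered. Condition on such a set $A$. Then $\sum_{u\sim v}g(u)$ is a sum of independent $[0,1]$-valued variables with mean at least $\beta d(v)/4\ge\alpha\tau/4=50L$. Except with probability $e^{-6L}$, the sum is at least $\beta d(v)/8$. In that case $\bar g(v)\ge\beta/16=2a$.
\end{proof}

\begin{lemma}\label{lem:batch}
If $L\le k\le n$, then Algorithm~\ref{alg:many} is a $(k,\delta)$-sampler of cost $O(\sigma\sqrt{kL}+n^{1/3}k^{2/3})$.
\end{lemma}

\begin{proof}
A median of nonnegative numbers is at most twice their mean. So $\E y^j\le2\E T^j$ for $j=1,2,3$. Also $\Prb(T\le\sigma/4)\le1/8$, which gives
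\[
\Prb(y\le\sigma/4)\le2^J8^{-J/2}\le e^{-2L}\le\delta/10 .
\]

\emph{Correctness.} The table algorithm makes no error, so consider $y$ with $\alpha\le1$. Given $y$, $A$ and $B$, the multiplicities of the vertices in the list are independent Poisson variables. By Lemma~\ref{lem:correct}, the mean for $v$ is $\lambda d(v)$ unless $v$ is bad, in which case it lies in $[0,2\lambda d(v)]$.

Couple the list with an ideal one in which every mean is $\lambda d(v)$. The two differ with probability at most $\lambda\sum_{v\text{ bad}}d(v)$. Averaging, and using Lemma~\ref{lem:good} and $\E y^2\le10\sigma^2$, this contributes an error of at most
\[
\E\lambda\cdot2m\cdot2e^{-6L}\le2560\,ke^{-6L}=2560\,\delta e^{-5L}<\delta/10 .
\]
Given its length, the shuffled ideal list consists of independent vertices, each drawn proportionally to its degree. If $y>\sigma/4$, the length is Poisson with mean $2m\lambda\ge8k$. It is then below $k$ with probability at most $e^{-k}\le e^{-L}\le\delta/3$. The three errors add up to less than $\delta$.

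\emph{Cost.} Computing $y$ costs $O(L\sigma)=O(\sigma\sqrt{kL})$. Condition on $y$ and put $\kappa=y^2/\sigma^2$. The definition of $x$ gives
\[
n\alpha=200Ly^2/x\le200kx,\qquad n/x^2\le kx,\qquad x\ge1 .
\]
If $\alpha>1$, the table algorithm costs at most $2n\le2n\alpha=O(kx)$. Otherwise the costs are as follows.
\begin{itemize}
\item Reading the degrees in $A$ costs $n\alpha=O(kx)$.
\item Building $B$ costs $O(m\alpha\beta/L)=O(m\beta/\tau)=O(\kappa n\beta/x)$. This is $O(\kappa kx)$, since $n\beta/x\le n\alpha+n/x^2$.
\item Drawing the light vertices costs $32\lambda n\tau=O(kx)$.
\item By Lemma~\ref{lem:correct}, the calls to $\Correct$ cost $O(\lambda m/a)=O(\kappa k/\beta)=O(\kappa kx)$. This holds whether or not there are bad vertices.
\item The last step costs $O(k)$.
\end{itemize}
The total is $O\big((1+y^2/\sigma^2)(n^{1/3}k^{2/3}+y\sqrt{kL})\big)$. The moment bounds on $y$ finish the proof.
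\end{proof}

\begin{theorem}\label{thm:upper}
For all $k\ge1$ and $\delta\in[0,1/10]$, there is a $(k,\delta)$-sampler that is given only $n$, $k$ and $\delta$, and has cost $O(\Phi+\min\{k,m\})$, with $\Phi$ as in~\eqref{eq:phi}.
\end{theorem}

\begin{proof}
If $k>n$, then $\Phi=n$ and we use the table algorithm. Let $k\le n$, and put
\[
f_1(t)=n,\qquad f_2(t)=kt,\qquad f_3(t)=t\sqrt{kL}+n^{1/3}k^{2/3}.
\]
The table algorithm costs $O(f_1(\sigma))$, and $k$ runs of Algorithm~\ref{alg:one} cost $O(f_2(\sigma))$. Algorithm~\ref{alg:many} costs $O(f_3(\sigma))$ when $L\le k$.

Draw a copy of $T$, at cost $O(\sigma)=O(\Phi)$. Then run, with fresh randomness, an algorithm for which $f_i(T)$ is smallest. If $L>k$, then $f_3>f_2$ and the third algorithm is never chosen. So we always obtain a $(k,\delta)$-sampler.

Each $f_i$ is nondecreasing and satisfies $f_i(ct)\le cf_i(t)$ for $c\ge1$. Hence the chosen index has $f_i(\sigma)\le\max\{T/\sigma,\sigma/T\}\,\Phi$. By Lemma~\ref{lem:T}, this has expectation $O(\Phi)$.
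\end{proof}

\section{Lower bounds}

In this section, $Q$ bounds the cost of a $(k,\delta)$-sampler on each of the graphs under discussion. All vertices not mentioned in a construction are isolated. At the price of doubling $Q$, we assume that every neighbor query at $u$ is preceded by a degree query at $u$.

\subsection{Adding a clique}

\begin{lemma}\label{lem:hidden}
Let $r\ge1$ and $s\ge2$ be integers with $(r+1)s\le n/4$ and $re^{-k/r}\le1/10$. Suppose that
\[
3\le\ell\le\min\left\{\frac k{r+1},\ \ln\frac{r+1}\delta\right\}.
\]
A $(k,\delta)$-sampler for the graphs formed by $r$ or $r+1$ disjoint $s$-cliques has $Q=\Omega(\min\{n,n\ell/s\})$.
\end{lemma}

\begin{proof}
Assume $Q\le n/16$. Place $r$ disjoint cliques uniformly at random, with sorted adjacency lists. Ideal samples meet all $r$ cliques with probability at least $1-re^{-k/r}$. So with probability at least $1-\frac14-\frac1{10}-\delta>\frac12$, the sampler makes at most $4Q$ queries and outputs edges that meet all $r$ cliques.

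Fix such a run, and add a clique on $s$ random isolated vertices. The new clique avoids every queried vertex with probability at least
\[
\left(1-\frac{4Q}{3n/4}\right)^s\ge e^{-8Qs/n},
\]
and in that case the run is unchanged. Thus, on $r+1$ random cliques, the output consists of edges meeting exactly the first $r$ cliques with probability at least $\frac12e^{-8Qs/n}$.

The cliques are exchangeable, so the same bound holds with any one of them left out. These $r+1$ events are disjoint. On the other hand, ideal samples miss some clique with probability at most $(r+1)e^{-k/(r+1)}$. Therefore
\[
\frac{r+1}2\,e^{-8Qs/n}\le\delta+(r+1)e^{-k/(r+1)}\le2(r+1)e^{-\ell}.
\]
This gives $Q\ge(\ell-\ln4)\,n/(8s)$.
\end{proof}

\subsection{Enlarging a clique}

For an even integer $b\ge0$, define a distribution $\mathcal D_b$ on graphs with $N$ vertices as follows. Choose a uniform set $W$ of $s+b$ vertices and a uniform $b$-regular graph $M$ on $W$. Join two vertices of $W$ exactly when they are not adjacent in $M$. Order the adjacency lists uniformly and independently. Every vertex of $W$ has degree $s-1$, and $\mathcal D_0$ is a randomly placed $s$-clique.

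\begin{lemma}\label{lem:kl}
Let $N\ge4s$, $2\le b\le s/20$ and $q\le s/40$, and put $\eta=b/s$. For an algorithm making at most $q$ queries, let $P$ and $P'$ be the distributions of its transcript under $\mathcal D_0$ and $\mathcal D_b$. Then
\[
\mathrm{KL}(P\|P')\le16\eta^2\left(\frac{qs}N+\frac{q^2}s\right).
\]
\end{lemma}

\begin{proof}
By convexity we may fix the random bits of the algorithm. Queries with known answers contribute nothing. By the chain rule, it suffices to bound the $\chi^2$-divergence of the next answer, given any transcript that is possible under $\mathcal D_0$. The bounds below also show, inductively, that such a transcript is possible under $\mathcal D_b$.

Let $I$ be the set of vertices seen to be in $W$, let $U$ be the set of vertices not yet seen, and let $R$ be the set of revealed edges. Then $|I|,|R|\le q$ and $|U|\ge N-q$. All degrees in $W$ are equal, so every pair $(W,M)$ consistent with the transcript gives it the same probability. Hence, given the transcript, $W\setminus I$ is a uniform subset of $U$ of the appropriate size. Given also $W$, the graph $M$ is uniform among the $b$-regular graphs on $W$ that avoid $R$.

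\emph{Missing edges are unlikely.} We claim that for distinct $u,w\in I$, the conditional probability $\pi_{uw}$ that $uw\in M$ is at most $2\eta$. We use the standard switching method~\cite{McK}. Fix $W$ and an admissible $M$ containing $uw$. Choose an ordered pair $(u',w')$ with $u'w'\in M$ such that $w'$ is neither equal nor adjacent to $u$ in $M\cup R$, and $u'$ is neither equal nor adjacent to $w$ in $M\cup R$. The number of choices is at least
\[
b(s+b)-2b(1+b+q)\ge bs/2 .
\]
Replacing $uw,u'w'$ by $uw',u'w$ gives an admissible graph without $uw$. Each such graph arises at most $b^2$ times, since $w'$ and $u'$ are neighbors of $u$ and $w$ in it. So $\pi_{uw}\le b^2/(bs/2)=2\eta$.

\emph{A degree query on a vertex of $U$.} Under $\mathcal D_b$, the vertex is in $W$ with probability $(s+b-|I|)/|U|$, which lies in $[s/(2N),1/2]$. Under $\mathcal D_0$, this probability is smaller by $b/|U|\le2b/N$. The divergence is at most
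\[
\frac{(2b/N)^2}{s/(4N)}=\frac{16\eta^2s}N .
\]

\emph{A neighbor query at $u\in I$.} Let $D\ge s/2$ be the number of unread entries in the list of $u$. Let $I'$ consist of the vertices of $I\setminus\{u\}$ that have not appeared in this list. A vertex $w\in I'$ is the answer with probability $1/D$ under $\mathcal D_0$, and $(1-\pi_{uw})/D$ under $\mathcal D_b$. Under both distributions, the remaining probability is at least $1/2$ and is spread uniformly over $U$. The divergence is thus at most
\[
\sum_{w\in I'}\frac{\pi_{uw}^2}{(1-\pi_{uw})D}+2\Big(\sum_{w\in I'}\frac{\pi_{uw}}D\Big)^2
\le\frac{9\eta^2q}{s}+\frac{32\eta^2q^2}{s^2}\le\frac{10\eta^2q}s .
\]
Summing over the queries proves the lemma.
\end{proof}

\begin{lemma}\label{lem:enlarge}
Let $r,s\ge2$ be integers with $rs\le n/4$ and $10^7r\le k\le rs^2$. A $(k,\delta)$-sampler for the graphs with between $r\binom s2$ and $(r+1)\binom s2$ edges has
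\[
Q=\Omega\left(\min\left\{rs,\ \frac{kn}{rs},\ \sqrt{krs}\right\}\right).
\]
\end{lemma}

\begin{proof}
Set aside $r$ disjoint blocks of $N=\lfloor n/r\rfloor\ge4s$ vertices, and draw each block independently from $\mathcal D_0$. Some block $i$ receives at most $Q/r$ queries in expectation. The alternative input draws block $i$ from $\mathcal D_b$ instead, where $b=2\lceil50s\sqrt{r/k}\,\rceil$. The hypotheses give
\[
100\sqrt{r/k}\le\eta=b/s\le102\sqrt{r/k}\le1/20 .
\]

Let $Y$ be the number of sampled edges in block $i$. For ideal samples, $Y$ is binomial, with success probability $1/r$ in the first case and $(s+b)/(rs+b)\le2/r$ in the second. The two means differ by
\[
\frac{kb(r-1)}{r(rs+b)}\ge\frac{k\eta}{4r}\ge25\sqrt{k/r},
\]
and both variances are at most $2k/r$. By Chebyshev's inequality, comparing $Y$ with the midpoint of the means identifies the case with error below $0.02$.

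Now consider the following test between $\mathcal D_0$ and $\mathcal D_b$. It uses its input as block $i$, generates the other blocks itself, and runs the sampler. It answers ``$\mathcal D_b$'' if the sampler attempts more than $q=10Q/r$ queries in block $i$, or if $Y$ exceeds the midpoint. This answer has probability at most $0.1+\delta+0.02\le0.22$ under $\mathcal D_0$, and at least $1-\delta-0.02\ge0.88$ under $\mathcal D_b$. The transcripts therefore have KL-divergence at least $2(0.66)^2>1/2$.

By Lemma~\ref{lem:kl},
\[
q=\Omega\left(\min\left\{s,\ \frac N{s\eta^2},\ \frac{\sqrt s}\eta\right\}\right).
\]
Substituting $N=\Theta(n/r)$, $\eta^2=\Theta(r/k)$ and $Q=rq/10$ gives the claim.
\end{proof}

\subsection{Combining the bounds}

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ with the following property. Let $n\ge C$, $1\le m\le\binom n2$, $k\ge1$ and $\delta\in[0,1/10]$. Any algorithm that is a $(k,\delta)$-sampler on all $n$-vertex graphs with between $m/C$ and $Cm$ edges has cost $\Omega(\Phi+\min\{k,m\})$ on one of them.
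\end{theorem}

\begin{proof}
Decreasing $m$ by a constant factor changes the bound by at most a constant factor, so assume $\sigma\ge24$. A sampler for $k$ edges gives a sampler for fewer edges. We first let $k\le n$. Then $k\le\Phi$, and it suffices to prove $Q=\Omega(\Phi)$. Since $\Phi=n$ already at $k=m$, we may also assume $k\le m$.

Whenever an integer $r\le m$ has been chosen, we set $s=\lceil\sqrt{m/r}\,\rceil+1$. Then $\sqrt{m/r}<s\le3\sqrt{m/r}$, and the graphs used in Lemmas~\ref{lem:hidden} and~\ref{lem:enlarge} have between $m/2$ and $9m$ edges.

\emph{Bounded $k$.} Here $\Phi=O(\sigma)$, and we recall the argument of~\cite{ER}. Take $r=1$ and a single random $s$-clique. With probability at least $0.65$, the sampler outputs edges after at most $4Q$ queries. Consider its run on the empty graph, cut off after $4Q$ queries. For the event to occur, the clique must contain a vertex queried in that run or a fixed endpoint of its first output. So $(4Q+1)s/n\ge0.65$, which gives $Q=\Omega(\sigma)$.

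From now on $k$ exceeds a sufficiently large constant. Put
\[
L_*=\min\{k,\ln(k/\delta)\}\ge\ln k,\qquad F_1=\sigma\sqrt{kL_*},\qquad F_2=\min\{k\sigma,\ n^{1/3}k^{2/3}\},\qquad K=10^4 .
\]
Then $\Phi\le\min\{n,F_1+F_2\}$ and $F_2\ge k$.

\emph{Case 1: $F_2<KF_1$.} Here $k<K\sigma\sqrt{kL_*}$, so $k/L_*<K^2\sigma^2$. Let $c=1/(576K^2)$, and take
\[
r=\max\{1,\lfloor ck/L_*\rfloor\},\qquad \ell=L_*/2 .
\]
We check the hypotheses of Lemma~\ref{lem:hidden}.
\begin{itemize}
\item We have $r\le k\le m$ and $r\le\sigma^2/576$, so $(r+1)s\le6\sqrt{mr}\le n/4$.
\item Either $r=1$ or $k/r\ge L_*/c$. In both cases $re^{-k/r}\le1/10$ and $k/(r+1)\ge\ell$.
\item Since $r+1\ge ck/L_*$ and $L_*$ is large, $\ln((r+1)/\delta)\ge L_*-\ln(L_*/c)\ge\ell\ge3$.
\end{itemize}
As $n\ell/s=\Omega(\sigma\sqrt r\,L_*)=\Omega(F_1)$, the lemma gives $Q=\Omega(\min\{n,F_1\})=\Omega(\Phi)$.

\emph{Case 2: $F_2\ge KF_1$.} Now $F_2\ge K\sigma\sqrt k$. This implies $k\ge K^2$, and also
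\[
\frac{(n^2k)^{2/3}}m=\frac{\sigma^2k^{2/3}}{n^{2/3}}\le\frac k{K^2}.
\]
Take $r=1+\lceil(n^2k)^{2/3}/(300m)\rceil$. Then $2\le r\le3k/K^2\le k/10^7$ and $k\le m\le rs^2$. Moreover,
\[
rs\le3\sqrt{mr}\le3\sqrt{2m+n^2/300}\le n/4 .
\]
So Lemma~\ref{lem:enlarge} applies, with $rs=\Theta(\max\{\sqrt m,(n^2k)^{1/3}\})$. Both $rs$ and $\sqrt{krs}$ are $\Omega(n^{1/3}k^{2/3})$, and $kn/(rs)=\Theta(F_2)$. Hence $Q=\Omega(F_2)=\Omega(\Phi)$.

\emph{The range $k>n$.} The case $k=n$ gives $Q=\Omega(n)$. It remains to prove $Q=\Omega(h)$ for $h=\min\{k,m\}$ when $h>n$. Fix a base graph with $m$ edges on $\lfloor n/2\rfloor$ vertices. Replace each vertex by two copies. Replace each edge, independently and uniformly, by one of the two perfect matchings between the copies of its endpoints. Order the adjacency lists as in the base graph. A query then reveals at most one of these $m$ random choices.

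Among $h$ ideal samples, each lies over a new base edge with probability at least $3/4$, as long as fewer than $h/4$ base edges have appeared. So with probability at least $0.9$, they lie over at least $h/4$ distinct base edges. If $Q\le h/32$, then with probability above $1/2$ the sampler makes at most $h/8$ queries and outputs true edges over at least $h/4$ base edges. It has then guessed at least $h/8$ unrevealed choices correctly. This happens with probability at most $2^{-h/8}$, a contradiction.
\end{proof}

\end{document}
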